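\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{The limit law of the consistent maximal displacement of branching Brownian motion across the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL_\eps(t)$ be the least amount by which the line $s\mapsto(\sqrt2+\eps)s$ must be lowered for some trajectory of a binary branching Brownian motion to remain above it until time $t$. Berestycki, Liu, Mallein and Schweinsberg located $\cL_\eps(t)$ up to a tight error when $\eps>0$ and $t=O(\eps^{-2})$. We remove both restrictions and identify the fluctuations. For an explicit curve $\ell_\eps$, the variables $\cL_\eps(t)-\ell_\eps(t)$ have exponential tails, uniformly in $|\eps|\le1$ and $t>0$. Their distribution functions are within $O(t^{-1/3}+|\eps|^{1/2})$ of one fixed critical Fisher--KPP travelling wave, whatever the relative size of $\eps$ and $t$. These results follow from a formula for the probability that branching Brownian motion with drift $-(\sqrt2+\eps)$ and absorption at the origin survives until time $t$. The formula has relative error $O(t^{-1/3}+|\eps|^{1/2})$, uniformly in the starting position.
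\end{abstract}

{\small MSC: Primary 60J80; Secondary: 60J65, 35K57

Keywords: Branching Brownian motion, consistent maximal displacement, travelling wave}

\section{Introduction}

In binary branching Brownian motion (BBM), particles perform independent standard Brownian motions and each one divides in two at rate one. We start from one particle at the origin. We write $\mathcal N_t$ for the population at time $t$, and $(Y_u(s))_{s\le t}$ for the ancestral path of $u\in\mathcal N_t$. Throughout the paper,
\[
a=\frac{3}{2\sqrt2},\qquad \omega=2^{-3/4}\pi,\qquad c=(3\omega^2)^{1/3},\qquad \rho=\sqrt2+\eps,\qquad m(t)=\sqrt2\,t-a\log t .
\]

Bramson \cite{Bramson78,Bramson83} proved that $\max_{u}Y_u(t)-m(t)$ converges in law. Up to a shift, the tail of the limit is the critical travelling wave, that is, the decreasing solution of
\begin{equation}\label{wave}
\tfrac12U''+\sqrt2\,U'+U-U^2=0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .
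\end{equation}
This solution is unique up to translation. We denote by $U$ the only translate for which
\begin{equation}\label{norm}
e^{\sqrt2y}U(y)=Ay+o(1)\qquad\text{as }y\to\infty
\end{equation}
for some $A>0$; see Section \ref{secwave}. This also fixes the constant $A$.

The consistent maximal displacement concerns whole trajectories. For $\eps\in\R$, it is
\[
\cL_\eps(t)=\min_{u\in\mathcal N_t}\ \max_{0\le s\le t}\big(\rho s-Y_u(s)\big).
\]
Its growth on the scale $t^{1/3}$ at the critical slope was found, for branching random walks, by Fang and Zeitouni \cite{FZ} and by Faraud, Hu and Shi \cite{FHS}. Tightness of $\cL_0(t)-ct^{1/3}$ is due to Roberts \cite{Roberts} and to Berestycki, Berestycki and Schweinsberg \cite{bbs14}, and convergence in law to Maillard and Schweinsberg \cite[Theorem 1.3]{ms}. For $t=\infty$ and $\eps\uparrow0$, convergence in law of $\cL_\eps(\infty)-\omega|\eps|^{-1/2}$ was proved in \cite{bbs11}.

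The work closest to ours is that of Berestycki, Liu, Mallein and Schweinsberg \cite{blms}, who exhibited a phase transition at times of order $\eps^{-3/2}$. Put $F(z)=z-\omega\arctan(z/\omega)$ and $G(z)=\omega\tanh^{-1}(z/\omega)-z$, and let
\[
\bar L_\eps(t)=\begin{cases}\eps^{-1/2}F^{-1}(\eps^{3/2}t)+a\log^+(\eps^{3/2}t),&\eps>0,\\[2pt]
|\eps|^{-1/2}G^{-1}(|\eps|^{3/2}t),&\eps<0.\end{cases}
\]
Theorem 1 of \cite{blms} says that $\cL_\eps(t)-\bar L_\eps(t)$ is tight over $0<\eps<1$ and $t\le C\eps^{-2}$. That paper leaves the range $t\gg\eps^{-2}$ open, conjectures the analogous result for $\eps<0$ (Remark 5 there), and anticipates that the fluctuations are described by the critical wave. We settle these three questions.

For $|\eps|\le1$, define
\[
T_\eps(L)=\int_0^L\frac{z^2-az}{\omega^2+\eps z^2}\,dz,
\]
where $L\ge0$, and $L<\omega|\eps|^{-1/2}$ if $\eps<0$. Note that $1<a<\omega$. The function $T_\eps$ is negative on $(0,a]$ and then increases to infinity. So for each $t\ge0$ there is a unique $\ell_\eps(t)>a$ with $T_\eps(\ell_\eps(t))=t$. For $\eps>0$ this curve already occurs in \cite{blms}, where it is called $L_\eps$ and serves as a killing boundary. We show that it is the correct centering up to $o(1)$. Errors are measured by
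\[
\eta=\eta(\eps,t)=t^{-1/3}+|\eps|^{1/2}.
\]

\begin{Theo}\label{thmlaw}
There is a constant $C$ such that for all $\eps\in[-1,1]$ and all $t>0$,
\begin{equation}\label{tails}
P\big(|\cL_\eps(t)-\ell_\eps(t)|>z\big)\le Ce^{-z/C}\qquad\text{for all }z\ge0,
\end{equation}
and
\begin{equation}\label{kolm}
\sup_{z\in\R}\big|P\big(\cL_\eps(t)-\ell_\eps(t)<z\big)-U(-z)\big|\le C\big(t^{-1/3}+|\eps|^{1/2}\big).
\end{equation}
In \eqref{kolm}, the term $|\eps|^{1/2}$ cannot be replaced by $o(|\eps|^{1/2})$.
\end{Theo}

The difference $\ell_\eps-\bar L_\eps$ is uniformly bounded (Lemma \ref{lemell}). Hence \eqref{tails} extends Theorem 1 of \cite{blms} to all times and proves the conjecture for $\eps<0$. By \eqref{tails} and \eqref{kolm}, $\cL_\eps(t)-\ell_\eps(t)$ converges in law, with all its moments, whenever $t\to\infty$ and $\eps\to0$. The limit is the same in every regime, so the phase transition is visible only in the centering. We make no claim about the optimality of the term $t^{-1/3}$, or about the rates available with other centerings.

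For fixed $\eps<0$, the nonnegative variables $\cL_\eps(t)$ increase to a finite limit, whose law cannot be a translate of the wave. For fixed $\eps>0$, the wave does appear.

\begin{Theo}\label{thmfixed}
For every $\eps>0$ there is $b_\eps\in\R$ such that
\[
\lim_{t\to\infty}P\big(\cL_\eps(t)-\eps t-a\log t-b_\eps<z\big)=U(-z)\qquad\text{for all }z\in\R.
\]
As $\eps\downarrow0$, we have $b_\eps=b_\eps^*+O(\eps^{1/2})$, where
\[
b_\eps^*=\frac{\pi\omega}{2\sqrt\eps}+a\log\frac{\eps^{3/2}}{\omega}.
\]
\end{Theo}

As in \cite{blms}, we work with BBM with absorption. Under $P_x$, the first particle starts at $x>0$, particles have drift $-\rho$, and they are removed on reaching the origin. If $\zeta$ denotes the extinction time, then
\[
v_\eps(t,x):=P(\cL_\eps(t)<x)=P_x(\zeta>t).
\]
We set $v_\eps(t,x)=0$ for $x\le0$. Kesten \cite{kesten} proved that $\zeta$ is almost surely finite exactly when $\eps\ge0$. Our most precise result determines $v_\eps$ up to a small \emph{relative} error, even where it is exponentially small. Write $\eps_+=\max\{\eps,0\}$, and for $L,x>0$ put
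\begin{equation}\label{coords}
y=L-x,\qquad \xi=\frac xL,\qquad \mu=\frac{1-\xi^2}{2},\qquad \psi=a\eps_+\mu\log\big(1+\eps_+L\mu^2\big).
\end{equation}
Define
\begin{equation}\label{Qdef}
Q_\eps(L,x)=\begin{cases}\displaystyle U(y)\,\frac{\sin(\pi y/L)}{\pi y/L}\,\exp\Big(-\frac{\eps y^2}{2L}+\psi\Big),&0<x<L,\\[8pt] U(y),&x\ge L.\end{cases}
\end{equation}

\begin{Theo}\label{thmsurv}
There is a constant $C$ such that for all $\eps\in[-1,1]$, $t\ge1$ and $x>0$,
\[
e^{-C\eta}\,Q_\eps(\ell_\eps(t),x)\le P_x(\zeta>t)\le e^{C\eta}\,Q_\eps(\ell_\eps(t),x).
\]
\end{Theo}

This gives matching bounds for all these parameters, and an asymptotic equivalent when $t\to\infty$ and $\eps\to0$. It joins three regimes that were understood separately. For $\eps=0$ and fixed $x$, it yields
\[
P_x(\zeta>t)=\big(1+O(t^{-1/3})\big)\,Ae^{-3/4}\,x\,e^{\sqrt2(x-ct^{1/3})},
\]
which is the equivalent found in \cite[Theorem 1.1 and Remark 1.2]{ms}, with a rate. For $\eps<0$ and $t\to\infty$, it gives a quantitative form of the asymptotics of \cite{bbs11}. For fixed $\eps>0$ and $x>0$, Harris and Harris \cite{hh} proved that there is $K_\rho>0$, independent of $x$, such that
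\begin{equation}\label{hh}
P_x(\zeta>t)\sim\frac{K_\rho}{\sqrt{2\pi}\,t^{3/2}}\,x\,e^{\rho x+(1-\rho^2/2)t}\qquad\text{as }t\to\infty .
\end{equation}
They also showed that the mean population size at time $t$, given survival, tends to $2/(\rho^2K_\rho)$. Liu \cite{liu} proved that the logarithm of this limit lies between two positive multiples of $\eps^{-1/2}$ for small $\eps$; see also \cite{yaglom}. We obtain an equivalent.

\begin{Cor}\label{corK}
As $\eps\downarrow0$,
\[
K_\rho=\big(1+O(\eps^{1/2})\big)\sqrt{2\pi}\,A\,\omega^{3/2}\,\eps^{-9/4}\exp\Big(-\frac{\pi\omega}{\sqrt{2\eps}}\Big).
\]
\end{Cor}

\subsection{Main ingredients of the proof}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ below involve absolute constants. We often drop the index $\eps$. The subscripts $t$, $x$ and $L$ on a function denote partial derivatives, and $y,\xi,\mu,\psi$ are the functions of $(L,x)$ in \eqref{coords}.

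The proof in \cite{blms} rests on first and second moments. We use instead the equation satisfied by $v$. By McKean's argument \cite{mckean}, see also \cite{hh},
\begin{equation}\label{pde}
\cP v:=v_t-\tfrac12v_{xx}+\rho v_x-v+v^2=0,\qquad v(t,0)=0,\qquad v(0,x)=1\qquad(t,x>0).
\end{equation}
We construct a family of profiles $\Theta(L,\cdot)$, indexed by the position $L$ of the front, which nearly solves this equation when $L$ moves at speed
\[
\beta(L)=\frac{\omega^2+\eps L^2}{L(L-a)} .
\]
Note that $\ell'=\beta(\ell)>0$. The size of the error is expressed through
\[
\sigma(L)=\big(L^{-2}+\eps_+L^{-1}\big)^{1/2},\qquad r(L)=L^{-4}+\eps_+^{5/4}L^{-3/2}.
\]
Call $(\eps,L)$ \emph{admissible} if $|\eps|\le1$, $L\ge L_1$ and $\eps L^2\ge-4\omega^2$, where $L_1$ is the constant in the next statement. For each $\eps$, the admissible values of $L$ form an interval.

\begin{Prop}\label{propprofile}
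There are positive constants $L_1,C_0,c_0$ and functions $\Theta=\Theta_\eps(L,x)$, defined for admissible $(\eps,L)$ and $x\ge0$, with the following properties. The function $\Theta$ is smooth in $(L,x)$, vanishes at $x=0$, and equals $U(L-x)$ for $x\ge L$. For all $x>0$:
\begin{enumerate}
\item[(i)] $0<\Theta\le1$ and $|\log(\Theta/Q)|\le C_0(L^{-1}+\eps_+)$;
\item[(ii)] the function $D=-\Theta_L/\Theta$ satisfies $0\le D\le3$ and $D+\Theta\ge c_0$;
\item[(iii)] the function $\cR=\big(\beta\Theta_L-\frac12\Theta_{xx}+\rho\Theta_x-\Theta+\Theta^2\big)/\Theta$ satisfies $|\cR|\le C_0(r+\sigma\Theta)$.
\end{enumerate}
\end{Prop}

A change in the speed of $L$ adds a multiple of $D$ to $\cR$, and a change in the amplitude adds a multiple of $\Theta$. By (ii), the two together can absorb the error in (iii) at every $x$. This produces a subsolution and a supersolution whose ratio is $e^{O(\eta)}$.

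\begin{Prop}\label{propcompare}
There are constants $\eps_0\in(0,1)$ and $t_*\ge1$ such that, for $\eps\in[-\eps_0,1]$ and $t\ge t_*$, the pair $(\eps,\ell(t))$ is admissible and
\[
\sup_{x>0}\big|\log v(t,x)-\log\Theta(\ell(t),x)\big|\lesssim\eta .
\]
\end{Prop}

Several of the tools are classical. Derrida and Simon \cite{ds} studied this survival problem nonrigorously by matching a front to a sinusoidal tail. Comparison with linear Dirichlet problems underlies the analytic proofs of Bramson's results in \cite{hnrr,nrr}. Perturbing both the position and the height of a wave goes back to Fife and McLeod \cite{fm}. B\'erard and Gou\'er\'e \cite{bg} used sub- and supersolutions for the ultimate survival probability of a killed branching random walk. The new point here is a profile whose error stays small when accumulated over an infinite time interval, uniformly in $\eps$ and up to the absorbing boundary.

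\subsection{Heuristic derivation of $\ell_\eps(\cdot)$}

Suppose that $v(t,x)\approx U(L(t)-x)$ near $x=L(t)$. Well to the left of this point, the term $v^2$ is negligible. By \eqref{norm}, we then expect $v$ to be close to a solution of the linear equation that vanishes at $0$ and at $L(t)$, and has slope $-A$ at $L(t)$. When $L$ is affine, an exact solution vanishing at both ends is
\[
L^{-1/2}\sin\Big(\frac{\pi x}{L}\Big)\exp\Big(\rho x-\frac{L'x^2}{2L}+\Big(1-\frac{\rho^2}2\Big)t-\frac{\pi^2}{2}\int^t\frac{ds}{L(s)^2}\Big);
\]
this formula is behind the moving boundary estimates of \cite{nov,Roberts}. Requiring its slope at $L$ to be constant in time, and ignoring $L''$, we find
\[
1-\frac{(\rho-L')^2}{2}=\frac{\pi^2}{2L^2}+\frac{3L'}{2L}.
\]
If we also drop $(L'-\eps)^2$, this becomes $L'=\beta(L)$.

Ignoring $L''$ creates a relative error $L''L\mu$ per unit time. For $\eps>0$ and large $t$, this is about $-a\eps\mu/t$, which is not integrable. The factor $e^\psi$ in \eqref{Qdef} is chosen to cancel it.

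\subsection{Organization of the paper}

Section \ref{secprofile} constructs $\Theta$ and proves Proposition \ref{propprofile}. Section \ref{seccompare} proves Proposition \ref{propcompare}. The three theorems and the corollary are deduced in Section \ref{secmain}.

\section{An approximate solution with a moving front}\label{secprofile}

\subsection{Asymptotics for $\ell_\eps(t)$}

For $\eps>0$, integration gives
\[
\eps T_\eps(L)=\eps^{-1/2}F(\eps^{1/2}L)-\frac a2\log\Big(1+\frac{\eps L^2}{\omega^2}\Big),
\]
while $\omega^2T_0(L)=L^3/3-aL^2/2$. Consequently, for fixed $\eps$ and $t\to\infty$,
\begin{equation}\label{ellasymp}
\ell_\eps(t)=\begin{cases}\eps t+a\log t+b_\eps^*+o(1),&\eps>0,\\ ct^{1/3}+a/2+O(t^{-1/3}),&\eps=0,\\ \omega|\eps|^{-1/2}+o(1),&\eps<0.\end{cases}
\end{equation}
We also need some uniform bounds.

\begin{Lemma}\label{lemell}
For $|\eps|\le1$ and $t\ge0$, we have $\ell_\eps(t)\lesssim1+t$ and $1/\ell_\eps(t)\lesssim\eta$. If $0<|\eps|<1$, then $|\ell_\eps(t)-\bar L_\eps(t)|\lesssim1$.
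\end{Lemma}

\begin{proof}
The first bound follows from
\[
t=T_\eps(\ell)\ge-\frac{a^3}{6(\omega^2-a^2)}+\int_a^\ell\frac{z^2-az}{\omega^2+z^2}\,dz .
\]
For the second, either $|\eps|\ell^2>\omega^2/2$, or $t=T_\eps(\ell)\le2\ell^3/(3\omega^2)$.

For $\eps>0$, the last assertion is Lemma 6 of \cite{blms}. For $\eps<0$, the function $f(z)=(\omega^2+\eps z^2)^{-1}$ is increasing, and $t=\int_0^{\bar L}z^2f(z)\,dz$. Thus $\bar L\le\ell$. Suppose that $\ell>3a/2$. Then
\[
\int_0^{3a/2}(z^2-az)f(z)\,dz\ge f(a)\int_0^{3a/2}(z^2-az)\,dz=0,
\]
and $(z^2-az)f(z)\ge(z-3a/2)^2f(z-3a/2)$ for $3a/2\le z\le\ell$. Hence $t\ge\int_0^{\ell-3a/2}z^2f(z)\,dz$, that is, $\ell\le\bar L+3a/2$.
\end{proof}

\subsection{Properties of $U$, $Q$ and related functions}\label{secwave}

It is classical \cite{Bramson83} that any translate $U$ of the wave satisfies $U'<0$ and is asymptotic to a positive multiple of $ye^{-\sqrt2y}$ as $y\to\infty$. By \eqref{wave}, the function $W(y)=e^{\sqrt2y}U(y)$ satisfies
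\begin{equation}\label{Weq}
W''=2UW=2e^{\sqrt2y}U^2 .
\end{equation}
Integrating twice from $+\infty$, we find $A>0$ and $B\in\R$ such that $W(y)-Ay-B$ and its first two derivatives are $O(y^2e^{-\sqrt2y})$ for $y\ge1$. Replacing $U$ by $U(\cdot+s)$ adds $s$ to $B/A$. So exactly one translate has $B=0$, as claimed in \eqref{norm}.

For this translate, put $J(y)=\log(W(y)/(Ay))$. For $y\ge1$, we obtain
\begin{equation}\label{Jbound}
|J|+|J'|+|J''|\lesssim U(y)\lesssim e^{-y},\qquad \tfrac12\big(J''+(J')^2\big)+\frac{J'}{y}=U .
\end{equation}
The function $W$ is strictly convex and tends to $0$ at $-\infty$, so $W'>0$. Since $-U'/U=\sqrt2-W'/W$ and $W'/W\to0$ at $+\infty$,
\begin{equation}\label{logder}
0<-\frac{U'}{U}<\sqrt2\ \text{ on }\R,\qquad \inf_{y\ge1}\Big(-\frac{U'(y)}{U(y)}\Big)>0 .
\end{equation}

For $0<x<L$, we will repeatedly use
\[
L\mu=y-\frac{y^2}{2L},\qquad 0<\mu\le\min\Big\{\frac12,\frac yL\Big\},\qquad (L\mu)_x=-\xi,\qquad (L\mu)_L=\frac{1+\xi^2}{2}.
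\]

\begin{Lemma}\label{lemQ}
Suppose $|\eps|\le1$, $L\ge a$ and $\eps L^2\ge-4\omega^2$. Then for all $x>0$,
\[
Q\lesssim U(y),\qquad |Q-U(y)|\lesssim\sigma^2y_+^2\,U(y).
\]
If in addition $L\lesssim1$, then $Q\asymp\min\{x,1\}$.
\end{Lemma}

\begin{proof}
We may assume that $0<x<L$. Let $s=\eps y^2/L$, so that $|s|\lesssim\sigma^2y^2$. If $\eps>0$, then $0\le\psi\le\log(1+s)$. If $\eps\le0$, then $\psi=0$ and $|s|\lesssim1$. In both cases, $\psi-s/2$ is bounded above by a constant and is $O(|s|)$. The factor $\sin(\pi y/L)/(\pi y/L)$ lies in $(0,1)$, equals $1+O(y^2/L^2)$, and is comparable to $x/L$. The three claims follow.
\end{proof}

In the rest of this section, $(\eps,L)$ is admissible and $L_1$ is large. The implied constants do not deteriorate when $L_1$ is increased. We have $1/L\le\sigma\le(2/L)^{1/2}$, so $\sigma$ is as small as we wish. Also $\eps=\eps_++O(L^{-2})$.

Let $\gamma=\beta-\eps$. Since $\beta(1-a/L)=\eps+\omega^2/L^2$, $\sqrt2\,\omega^2=\pi^2/2$ and $\sqrt2\,a=3/2$,
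\begin{equation}\label{gammaid}
\sqrt2\,\gamma=\frac{\pi^2}{2L^2}+\frac{3\beta}{2L}.
\end{equation}
Moreover,
\begin{equation}\label{betaprime}
\gamma'=\beta'=-\frac{a\eps}{(L-a)^2}-\frac{\omega^2(2L-a)}{L^2(L-a)^2}=-\frac{a\eps_+}{L^2}+O(L^{-3}).
\end{equation}
Put $\nu=(\eps_+/L)^{3/2}$, so that $\nu\le\sigma^3$. Then
\begin{equation}\label{sizes}
|\beta|\lesssim\eps_++L^{-2},\qquad |\gamma|+\frac{|\beta|}{L}+L|\beta'|\lesssim\sigma^2,\qquad \sigma^4+\nu+\frac{|\beta|\sigma}{L}\lesssim r .
\end{equation}
For the last term, expand $(\eps_++L^{-2})(L^{-2}+\eps_+^{1/2}L^{-3/2})$. Then observe that $\eps_+L^{-2}$ and $\eps_+^{1/2}L^{-3}$ are geometric means of the two terms of $r$, with weights $(\frac15,\frac45)$ and $(\frac35,\frac25)$ respectively.

\begin{Lemma}\label{lempsi}
For $0<x<L$,
\[
|\psi_x|\lesssim\nu\xi y,\qquad |\psi_{xx}|+\psi_x^2\lesssim\nu,\qquad \Big|\psi_L+\xi\psi_x-\frac{a\eps_+\mu}{L}\Big|\le\frac\sigma L .
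\]
\end{Lemma}

\begin{proof}
We may assume that $\eps>0$. Let $\lambda=\sqrt{\eps L}$ and $g(z)=z\log(1+z^2)$. Then $\psi=a\eps\lambda^{-1}g(\lambda\mu)$ and $\nu=\eps\lambda/L^2$. We compute
\[
\psi_x=-\frac{a\eps\xi}{L}\,g'(\lambda\mu),\qquad \psi_{xx}=\frac{a\eps}{L^2}\big(\lambda\xi^2g''(\lambda\mu)-g'(\lambda\mu)\big).
\]
For $z\ge0$, we have $0\le g'(z)\lesssim\min\{z,\sqrt z\}$ and $|g''(z)|\lesssim1$. This gives the first two bounds. The operator $\partial_L+\xi\partial_x$ differentiates in $L$ with $\xi$, and hence $\mu$, held fixed. Therefore
\[
\psi_L+\xi\psi_x=\frac{a\eps\mu}{L}-\frac{a\eps\mu}{L(1+\lambda^2\mu^2)} .
\]
The last fraction is at most $a\eps/(2\lambda L)\le\sigma/L$.
\end{proof}

\subsection{The linear equation}

For $0<x<L$, let $H(z)=\log(\sin(\pi z)/(\pi z))$ and
\begin{equation}\label{phidef}
\phi=\log\frac{Q}{U(y)}+\gamma L\mu=H\Big(\frac yL\Big)-\frac{\eps y^2}{2L}+\gamma L\mu+\psi .
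\end{equation}
Our approximate solution of the linear equation is
\begin{equation}\label{Phidef}
\Phi=Aye^{-\sqrt2y+\phi}=\frac{AL}{\pi}\sin(\pi\xi)\exp\big(-\rho y+\beta L\mu+\psi\big).
\end{equation}

\begin{Lemma}\label{lemlinear}
For $0<x<L$, the function $R=\big(\beta\Phi_L-\frac12\Phi_{xx}+\rho\Phi_x-\Phi\big)/\Phi$ satisfies $|R|\lesssim r$.
\end{Lemma}

\begin{proof}
Let $h=\log\Phi$ and $p=(\pi/L)\cot(\pi\xi)$. The second expression in \eqref{Phidef} gives
\begin{align}
h_x&=\rho+p-\beta\xi+\psi_x,\label{hx}\\
h_{xx}&=-\frac{\pi^2}{L^2}-p^2-\frac\beta L+\psi_{xx},\nonumber\\
h_L&=\frac1L-\xi p-\rho+\beta'L\mu+\beta\,\frac{1+\xi^2}{2}+\psi_L .\nonumber
\end{align}
Insert these into $R=\beta h_L-\frac12h_{xx}-\frac12(h_x-\rho)^2+\frac12\rho^2-1$. The terms in $p^2$, $\beta\xi p$ and $\beta^2\xi^2$ cancel, and we are left with
\[
R=\Big[\frac{3\beta}{2L}+\frac{\pi^2}{2L^2}+\frac{(\rho-\beta)^2}{2}-1\Big]+\beta\Big[\beta'L\mu+\psi_L+\xi\psi_x\Big]-p\psi_x-\frac{\psi_{xx}+\psi_x^2}{2}.
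\]
Since $\rho-\beta=\sqrt2-\gamma$, the first bracket equals $\gamma^2/2$ by \eqref{gammaid}. The second bracket is $O(\sigma/L)$ by \eqref{betaprime} and Lemma \ref{lempsi}. Finally, $|p|\lesssim1/(\xi y)$, so the remaining terms are $O(\nu)$ by Lemma \ref{lempsi}. We conclude with \eqref{sizes}.
\end{proof}

\begin{Lemma}\label{lemphi}
For $0<y<L$, we have $|\phi_L+\eps_+\mu|\lesssim\sigma$. For $0<y\le L/2$, we have
\[
|\phi|\lesssim\sigma^2(1+y)^2,\qquad |\phi_x|+|\phi_{xx}|+|\phi_L|\lesssim\sigma^2(1+y).
\]
\end{Lemma}

\begin{proof}
Differentiating \eqref{phidef}, we get
\begin{gather*}
\phi_x=-\frac{H'(y/L)}{L}-\gamma+\frac{\beta y}{L}+\psi_x,\qquad \phi_{xx}=\frac{H''(y/L)}{L^2}-\frac\beta L+\psi_{xx},\\
\phi_L=\frac{\xi H'(y/L)}{L}-\eps\mu+\gamma'L\mu+\gamma\,\frac{1+\xi^2}{2}+\psi_L .
\end{gather*}
We have $|H'(z)|\lesssim z/(1-z)$ on $(0,1)$ and $|H''|\lesssim1$ on $(0,1/2]$. In particular, the first term of $\phi_L$ is $O(y/L^2)$. By Lemma \ref{lempsi}, $|\psi_x|\lesssim\min\{\sigma^2y,\sigma\}$, $|\psi_{xx}|\lesssim\sigma^2$ and $|\psi_L|\lesssim\sigma^2+|\psi_x|$. The bounds on the derivatives now follow from \eqref{sizes} and $\eps_+\mu\le\sigma^2y$. The bound on $\phi$ follows by integration, since $\phi\to0$ as $y\downarrow0$.
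\end{proof}

\subsection{Proof of Proposition \ref{propprofile}}

Fix a smooth function $\kappa:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\Theta(L,0)=0$, and for $x>0$ let
\begin{equation}\label{Thetadef}
\Theta(L,x)=U(y)\exp\big(\kappa(y)\phi-(1-\kappa(x))J(y)\big).
\end{equation}
Each product in the exponent is read as $0$ where its cutoff vanishes. We have $\Theta=U(y)$ for $y\le1$ and $\Theta=\Phi$ for $x\le1$, so $\Theta$ is smooth up to $x=0$. When $x\le2$, the functions $J(y)$ and $J'(y)$ are $O(e^{-L})$ by \eqref{Jbound}.

\medskip\noindent\textit{Proof of (i).} For $0<y<L$,
\[
\log(\Theta/Q)=\gamma L\mu-(1-\kappa(y))\phi-(1-\kappa(x))J(y).
\]
By \eqref{sizes} and Lemma \ref{lemphi}, this is $O(\sigma^2L)=O(L^{-1}+\eps_+)$. With Lemmas \ref{lemQ} and \ref{lemphi}, we deduce that
\begin{equation}\label{ThetaU}
\Theta\lesssim U(y)\ \text{ for all }x>0,\qquad \Theta=(1+O(\sigma))\,U(y)\ \text{ for }y\le\sigma^{-1/2}.
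\end{equation}
Here we used that $2\le\sigma^{-1/2}\le\sqrt L\le L/2$. For $y\ge1$, it follows that $\Theta$ is at most $(1+O(\sigma))U(1)$ or $O(U(\sigma^{-1/2}))$. Both are less than $1$ when $L_1$ is large.

\medskip\noindent\textit{Proof of (ii).} For $y\le1$, we have $D=-U'(y)/U(y)\in(0,\sqrt2)$ and $\Theta\ge U(1)$. For $y\ge1$, Lemma \ref{lemphi} gives
\[
D=-\frac{U'(y)}{U(y)}-\kappa'(y)\phi-\kappa(y)\phi_L+(1-\kappa(x))J'(y)=-\frac{U'(y)}{U(y)}+\kappa(y)\eps_+\mu+O(\sigma).
\]
By \eqref{logder}, this lies between a positive constant and $3$ when $L_1$ is large.

\medskip\noindent\textit{Proof of (iii).} We consider three ranges of $y$.

First let $y\le2$. Then $\Theta=U(y)e^\chi$ with $\chi=\kappa(y)\phi$, and \eqref{wave} gives
\[
\cR=\gamma\frac{U'}{U}+\beta\chi_L-\frac{\chi_{xx}+\chi_x^2}{2}+\Big(\rho+\frac{U'}{U}\Big)\chi_x+U(e^\chi-1).
\]
Every term is $O(\sigma^2)$, by \eqref{logder}, \eqref{sizes} and Lemma \ref{lemphi}. As $\Theta\gtrsim1$ in this range, $|\cR|\lesssim\sigma\Theta$.

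For $y\ge2$, we have $\Theta=\Phi e^{j}$ with $j=\kappa(x)J(y)$. With $h=\log\Phi$ as before,
\begin{equation}\label{Rsplit}
\cR=R+\beta j_L-\frac{j_{xx}+j_x^2}{2}-(h_x-\rho)j_x+\Theta .
\end{equation}

Suppose that $2\le y\le\sigma^{-1/2}$. Then $j=J(y)$, and the first expression in \eqref{Phidef} gives $h_x-\rho=-1/y-\eps+\phi_x$. By the identity in \eqref{Jbound}, equation \eqref{Rsplit} becomes
\[
\cR=R+(\gamma+\phi_x)J'(y)+\Theta-U(y).
\]
By \eqref{Jbound}, \eqref{ThetaU} and Lemmas \ref{lemlinear} and \ref{lemphi}, we get $|\cR|\lesssim r+\sigma\Theta$.

Finally, suppose that $y\ge\sigma^{-1/2}$. The functions $j_L,j_x,j_{xx}$ and $\Theta$ are $O(e^{-y})$, by \eqref{Jbound} and \eqref{ThetaU}. Also, $j_x=0$ for $x\le1$. For $x\ge1$, we have $|p|\lesssim1/x+1/y\le2$, so $h_x-\rho$ is bounded by \eqref{hx}. Therefore
\[
|\cR-R|\lesssim\exp(-\sigma^{-1/2})\lesssim\sigma^4\lesssim r,
\]
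and Lemma \ref{lemlinear} completes the proof. \qed

\section{Comparison with the survival probability}\label{seccompare}

\subsection{A subsolution and a supersolution}

We will move the front by a constant multiple of
\[
d(L)=\frac1L+15\sqrt{\eps_+}\,\Big(2-\big(1+\sqrt{\eps_+}\,L\big)^{-1/2}\Big).
\]
For $L\ge1$, we have $d(L)\le1/L+30\sqrt{\eps_+}\le31$.

\begin{Lemma}\label{lemshift}
If $|\eps|\le1$, $L\ge5a$ and $\beta(L)>0$, then
\[
\frac{3\omega^2}{2L^3}\,d(L)+\beta(L)d'(L)\ge\frac{r(L)}{2}.
\]
\end{Lemma}

\begin{proof}
We have $\eps_+\le\beta\le\frac54(\omega^2L^{-2}+\eps_+)$. If $\eps\le0$, the left side is thus at least $\omega^2/(4L^4)$, and $\omega^2>2$. If $\eps>0$, put $z=\sqrt\eps L$. The left side is at least
\[
\frac{\omega^2}{4L^4}-\frac{5\eps}{4L^2}+15\eps^2\Big(\frac{3\omega^2}{2z^3}+\frac{1}{2(1+z)^{3/2}}\Big).
\]
The expression in parentheses is at least $(z^{-2}+z^{-3/2})/12$: use its first term for $z\le1$ and its second term for $z\ge1$. Since $\eps^2z^{-2}=\eps L^{-2}$ and $\eps^2z^{-3/2}=\eps^{5/4}L^{-3/2}$, the result follows.
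\end{proof}

We now fix the constants. By \eqref{sizes}, there is $C_1$ such that $|\beta|\sigma/L\le C_1r$ for admissible pairs. Set
\[
B_1=4C_0+2,\qquad B_2=\frac{2}{c_0}\,(2C_0+B_1C_1).
\]
Next choose $L_2\ge\max\{5a,\sup_{|\eps|\le1}\ell_\eps(0)\}$ so large that the following holds. Whenever $|\eps|\le1$, $L\ge L_2$, $\beta(L)>0$ and $|\tilde L-L|\le31B_2$, the pair $(\eps,\tilde L)$ is admissible, and
\begin{gather}
r(\tilde L)\le2r(L),\qquad\sigma(\tilde L)\le2\sigma(L),\qquad-\beta'(\tilde L)\ge\frac{3\omega^2}{2L^3},\label{L2a}\\
B_1\sigma(L)\le1,\qquad B_2r(L)\le2\sigma(L).\label{L2b}
\end{gather}
This is possible because $\beta(L)>0$ forces $\eps L^2>-\omega^2$, because \eqref{betaprime} gives $-\beta'\ge2\omega^2L^{-3}-O(L^{-4})$ for admissible pairs, and because $r\le2L^{-1/2}\sigma$.

Let $-\omega^2/(2L_2^2)\le\eps\le1$. Then $t_1=T_\eps(L_2)$ is well defined, $0\le t_1\le L_2^3$, and $\ell(t_1)=L_2$. For $t\ge t_1$, put
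\[
q(t)=B_1\sigma(\ell(t)),\qquad L_\pm(t)=\ell(t)\pm B_2\,d(\ell(t)),
\]
and define
\[
\underline V(t,x)=e^{-q(t)}\Theta(L_+(t),x),\qquad\overline V(t,x)=e^{q(t)}\Theta(L_-(t),x).
\]

\begin{Lemma}\label{lembarriers}
For $t\ge t_1$ and $x>0$, we have $\cP\underline V\le0\le\cP\overline V$.
\end{Lemma}

\begin{proof}
In this proof, $r$ and $\sigma$ are evaluated at $\ell(t)$. Let
\[
\delta_\pm=\pm\big(L_\pm'-\beta(L_\pm)\big)=\pm\big(\beta(\ell)-\beta(L_\pm)\big)+B_2\,\beta(\ell)d'(\ell).
\]
By the mean value theorem, \eqref{L2a} and Lemma \ref{lemshift}, we have $\delta_\pm\ge B_2r/2$. Since $|\sigma'(L)|\le\sigma(L)/L$, we also have $|q'|\le B_1C_1r$. Direct differentiation gives
\begin{align*}
\cP\overline V/\overline V&=q'+\delta_-D+\cR+(e^q-1)\Theta,\\
-\cP\underline V/\underline V&=q'+\delta_+D-\cR+(1-e^{-q})\Theta,
\end{align*}
where $D,\cR,\Theta$ are evaluated at $(L_-,x)$ in the first line and at $(L_+,x)$ in the second.

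Since $0\le q\le1$, both $e^q-1$ and $1-e^{-q}$ are at least $q/2=(2C_0+1)\sigma$. Using $D\ge0$, Proposition \ref{propprofile}(iii) and \eqref{L2a}, we see that both right sides are at least
\[
-(B_1C_1+2C_0)r+\frac{B_2r}{2}D+\sigma\Theta\ \ge\ \frac{B_2r}{2}\,(D+\Theta-c_0)\ \ge\ 0 .
\]
The last two inequalities use \eqref{L2b} and Proposition \ref{propprofile}(ii).
\end{proof}

\subsection{The initial condition and proof of Proposition \ref{propcompare}}

The supersolution vanishes at the origin, so it does not dominate $v(0,\cdot)$. The next lemma shows that it is enough to wait for a bounded time.

\begin{Lemma}\label{leminitial}
For all $X,\theta>0$, there is $t_0\ge3$ such that $v_\eps(t_0,x)\le\theta x$ for all $0<x\le X$ and all $\eps\ge-1/t_0$.
\end{Lemma}

\begin{proof}
The definition of $\cL_\eps(t)$ shows that $v_\eps(t,x)$ is nonincreasing in $\eps$ and in $t$, and that $v_\eps(t,x)\le v_0(t,x+|\eps|t)$. We may therefore take $\eps=-1/t_0$. We apply a union bound over the particles alive at time $1$. The many-to-one lemma and the reflection principle give
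\begin{align*}
v_\eps(t_0,x)&\le\frac{e}{\sqrt{2\pi}}\int_0^\infty e^{-(z-x+\rho)^2/2}\big(1-e^{-2xz}\big)v_\eps(t_0-1,z)\,dz\\
&\le C_X\,x\int_0^\infty ze^{-z}v_0(t_0-1,z+1)\,dz,
\end{align*}
where $C_X$ depends only on $X$. The critical process dies out almost surely \cite{kesten}. Hence the last integral tends to $0$ as $t_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcompare}]
Since $D\ge0$ and $q(t_1)\ge1/L_2$, we have $\overline V(t_1,x)\ge e^{1/L_2}\Theta(L_2,x)$. Choose $X\ge L_2$ such that $e^{1/L_2}U(L_2-X)\ge1$. Then $\overline V(t_1,x)\ge1$ for $x\ge X$. By Proposition \ref{propprofile}(i) and Lemma \ref{lemQ}, there is $\theta>0$, independent of $\eps$, such that $\overline V(t_1,x)\ge\theta x$ on $[0,X]$. Take $t_0$ from Lemma \ref{leminitial} and set
\[
\eps_0=\min\Big\{\frac1{t_0},\frac{\omega^2}{2L_2^2}\Big\},\qquad t_*=2(t_0+L_2^3).
\]
For $\eps\in[-\eps_0,1]$ and $x>0$, we then have
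\[
\underline V(t_1,x)\le1=v(0,x),\qquad v(t_0,x)\le\overline V(t_1,x).
\]
The functions $v$, $\underline V$ and $\overline V$ are bounded and vanish at $x=0$. By Lemma \ref{lembarriers} and the parabolic comparison principle,
\begin{equation}\label{sandwich}
\underline V(t+t_1,x)\le v(t,x)\le\overline V(t+t_1-t_0,x)\qquad(t\ge t_0,\ x>0).
\end{equation}
The discontinuity of $v$ at $(0,0)$ does not affect the lower bound, because $v\ge0$ and $\underline V$ tends to $0$ at $(t_1,0)$.

Now let $t\ge t_*$ and $\eta=\eta(\eps,t)$. For $s\ge t/2$, we have $s\ge t_1$, and $1/\ell(s)\lesssim\eta$ by Lemma \ref{lemell}. It follows that
\[
q(s)+d(\ell(s))+\ell'(s)\lesssim\eta .
\]
The two times $s=t+t_1$ and $s=t+t_1-t_0$ satisfy $s\ge t/2$ and $|s-t|\le t_*$. So $|L_\pm(s)-\ell(t)|\lesssim\eta$ for both. Since $|\partial_L\log\Theta|\le3$, the logarithms of both bounds in \eqref{sandwich} are within $O(\eta)$ of $\log\Theta(\ell(t),x)$.
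\end{proof}

\section{Proofs of main results}\label{secmain}

\subsection{Proofs of Theorem \ref{thmsurv} and Corollary \ref{corK}}

\begin{proof}[Proof of Theorem \ref{thmsurv}]
For $\eps\ge-\eps_0$ and $t\ge t_*$, the result follows from Propositions \ref{propcompare} and \ref{propprofile}(i) and Lemma \ref{lemell}.

In the remaining cases, $\eta\gtrsim1$ and $\ell_\eps(t)\lesssim1$. By Lemma \ref{lemQ}, it suffices to show that $v_\eps(t,x)\asymp\min\{x,1\}$. As $\rho>0$, the many-to-one lemma gives $v_\eps(t,x)\le v_\eps(1,x)\le\min\{ex,1\}$. If $t\le t_*$, then $v_\eps(t,x)\ge v_1(t_*,x)$. If $t\ge t_*$ and $\eps<-\eps_0$, then $v_\eps(t,x)\ge v_{-\eps_0}(t,x)$. The quantities $\ell_1(t_*)$ and $\ell_{-\eps_0}(t)$ are bounded. So both lower bounds are $\gtrsim\min\{x,1\}$, by the case already treated and Lemma \ref{lemQ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corK}]
Fix $\eps\in(0,1]$ and $x>0$. By \eqref{norm} and \eqref{Qdef}, as $L\to\infty$,
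\[
Q_\eps(L,x)\sim Axe^{\rho x}e^{-(\sqrt2+\eps/2)L}(\eps L/4)^{a\eps/2}.
\]
We substitute \eqref{ellasymp} and use $(\sqrt2+\eps/2)\eps=\rho^2/2-1$. As $t\to\infty$, this gives
\[
Q_\eps(\ell_\eps(t),x)\sim A\,e^{-(\sqrt2+\eps/2)b_\eps^*}(\eps/2)^{a\eps}\;t^{-3/2}\,xe^{\rho x+(1-\rho^2/2)t}.
\]
Both $\eps b_\eps^*$ and $\eps\log(\eps/2)$ are $O(\eps^{1/2})$. Theorem \ref{thmsurv} and \eqref{hh} therefore give
\[
K_\rho=\sqrt{2\pi}\,A\exp\big(-\sqrt2\,b_\eps^*+O(\eps^{1/2})\big),
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thmlaw}}

\begin{proof}[Proof of \eqref{kolm}]
The bound is trivial for $t\le1$. For $t\ge1$, we have $\eta\le2$ and $\sigma(\ell(t))^2\lesssim\eta$. Theorem \ref{thmsurv} and Lemma \ref{lemQ} give
\begin{equation}\label{weighted}
|v(t,\ell(t)-y)-U(y)|\lesssim\eta\,(1+y_+^2)\,U(y)
\end{equation}
for $y<\ell(t)$. The same bound holds for $y\ge\ell(t)$, because then $v=0$ and $\eta y^2\gtrsim1$. Since $(1+y_+^2)U(y)$ is bounded, \eqref{kolm} follows.
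\end{proof}

\begin{proof}[Proof of \eqref{tails}]
For $t\ge1$, Theorem \ref{thmsurv} and Lemma \ref{lemQ} give
\[
P(\cL_\eps(t)<\ell(t)-z)\lesssim U(z)\lesssim e^{-z}.
\]
For $t\le1$, the same bound holds because $\cL_\eps(t)\ge0$ and $\ell(t)\lesssim1$.

For the other tail, we first note that $v(t,x)\ge c_1$ whenever $x\ge\ell(t)$, for an absolute constant $c_1\in(0,1)$. For $t\ge1$, this follows from Theorem \ref{thmsurv}. For $t\le1$, it follows from $v_\eps(t,x)\ge v_1(1,1)$. By \eqref{pde}, the function $w=1-v$ satisfies
\[
w_t-\tfrac12w_{xx}+\rho w_x+vw=0 .
\]
Let $\lambda=c_1/3$ and $\bar w=e^{-\lambda(x-\ell(t))}$. In the region $x>\ell(t)$,
\[
\bar w_t-\tfrac12\bar w_{xx}+\rho\bar w_x+v\bar w=\big(\lambda\ell'-\tfrac12\lambda^2-\rho\lambda+v\big)\bar w\ge0 .
\]
Also $w\le1=\bar w$ on $x=\ell(t)$, and $w=0$ at $t=0$. The maximum principle gives $w\le\bar w$. In other words, $P(\cL_\eps(t)\ge\ell(t)+z)\le e^{-\lambda z}$.
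\end{proof}

\begin{proof}[Proof that $|\eps|^{1/2}$ cannot be improved]
Suppose that \eqref{kolm} holds with $o(|\eps|^{1/2})$ in place of $|\eps|^{1/2}$. Let $\eps<0$ be close to $0$. Put $L=\omega|\eps|^{-1/2}$ and $f(x)=\lim_{t\to\infty}v_\eps(t,x)$. Letting $t\to\infty$ in our assumption and in \eqref{weighted}, we get, as $\eps\uparrow0$,
\begin{equation}\label{fclose}
\sup_y|f(L-y)-U(y)|=o(|\eps|^{1/2}),\qquad|f(L-y)-U(y)|\lesssim|\eps|^{1/2}(1+y_+^2)U(y).
\end{equation}

The monotone limit $f$ is a stationary solution of \eqref{pde}, with $f(0)=0$ and with $f,f'$ bounded. Let $k=\sqrt{2-\rho^2}$. Then $g=e^{-\rho x}f$ satisfies $g''+k^2g=2e^{-\rho x}f^2$. Multiplying by $\sin(kx)$ and integrating by parts, we obtain
\[
\int_0^\infty\sin(kx)e^{-\rho x}f(x)^2\,dx=0 .
\]
Let $\delta=\pi/k-L$. Since $k^2=2\sqrt2|\eps|-\eps^2$, we have $\delta\sim\omega|\eps|^{1/2}/(4\sqrt2)$. In the variable $y=L-x$, the identity reads
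\[
\int_\R\frac{\sin(k(y+\delta))}{k}\,e^{\rho y}f(L-y)^2\,dy=0 .
\]
By \eqref{fclose} and dominated convergence, replacing $f(L-y)$ by $U(y)$ changes the integral by $o(|\eps|^{1/2})$. Replacing next $k^{-1}\sin(k(y+\delta))e^{\rho y}$ by $(y+\delta)e^{\sqrt2y}$ changes it by $O(|\eps|)$. By \eqref{Weq} and the normalization $B=0$,
\[
\int_\R(y+\delta)e^{\sqrt2y}U(y)^2\,dy=\frac12\Big[(y+\delta)W'-W\Big]_{-\infty}^{\infty}=\frac{A\delta}{2}.
\]
Thus $\delta=o(|\eps|^{1/2})$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmfixed}}

We use two known results about BBM without absorption.
\begin{enumerate}
\item[(a)] (Bramson \cite{Bramson83}.) Let $w$ solve $w_t=\frac12w_{xx}+w-w^2$ on $\R$. Suppose that $w(0,\cdot)$ takes values in $[0,1]$, vanishes for all large $x$, and tends to $1$ at $-\infty$. Then there is $b\in\R$ such that $w(t,m(t)+x)\to U(x+b)$ uniformly in $x$ as $t\to\infty$.
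\item[(b)] (Arguin, Bovier and Kistler \cite[Theorem 2.5]{abk}, with exponent $2/3$.) For every compact interval $I$, the probability that some $u\in\mathcal N_t$ satisfies $Y_u(t)\in m(t)+I$ and
\[
Y_u(s)\le\max I+\frac stm(t)-\min\{s,t-s\}^{2/3}\quad\text{for some }s\in[S,t-S]
\]
tends to $0$ as $S\to\infty$, uniformly in $t>3S$.
\end{enumerate}

Fix $\eps>0$. For $0<S\le t$, let
\[
\Lambda^S(t)=\min_{u\in\mathcal N_t}\ \max_{t-S\le s\le t}\big(m(t)-Y_u(s)-\rho(t-s)\big).
\]
This is nondecreasing in $S$, and $\Lambda(t):=\Lambda^t(t)$ equals $\cL_\eps(t)-\eps t-a\log t$. By the branching property at time $t-S$ and McKean's representation \cite{mckean},
\[
P(\Lambda^S(t)<z)=w(t-S,m(t)-z),
\]
where $w$ solves the equation in (a) with $w(0,x)=v_\eps(S,\rho S-x)$. Hence there is $b(S)\in\R$ such that $P(\Lambda^S(t)<z)\to U(b(S)-z)$ for all $z$ as $t\to\infty$. The function $b(S)$ is nondecreasing. Let $b_\eps\in(-\infty,\infty]$ be its limit.

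Fix $z$, and let $S\ge\max\{1,\eps^{-3}\}$ and $t>3S$. On the event $\{\Lambda^S(t)<z\le\Lambda(t)\}$, there are $u\in\mathcal N_t$ and $s\le t-S$ such that $Y_u(t)>m(t)-z$ and
\[
Y_u(s)\le m(t)-z-\rho(t-s)\le\frac stm(t)-z-\eps(t-s)\le\frac stm(t)-z-(t-s)^{2/3}.
\]
The probability that this happens with $s\le S$ tends to $0$ as $t\to\infty$, since the right side then tends to $-\infty$ uniformly in $s$. For $s\in[S,t-S]$, we apply (b) with $I=[-z,z']$, where $z'$ is large, together with the tightness of $\max_uY_u(t)-m(t)$. We obtain
\[
\lim_{S\to\infty}\limsup_{t\to\infty}P\big(\Lambda^S(t)<z\le\Lambda(t)\big)=0 .
\]
Therefore $P(\Lambda(t)<z)\to U(b_\eps-z)$ for all $z$, with the convention $U(\infty)=0$.

For $\eps\le1$, take $z=b_\eps^*$. By \eqref{kolm} and \eqref{ellasymp},
\[
|U(b_\eps-b_\eps^*)-U(0)|\lesssim\eps^{1/2}.
\]
Since $U'<0$, it follows that for small $\eps$, the constant $b_\eps$ is finite and equals $b_\eps^*+O(\eps^{1/2})$. Finally, $\Lambda(t)$ is nonincreasing in $\eps$, and hence so is $b_\eps$. Thus $b_\eps$ is finite for every $\eps>0$. \qed

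\begin{thebibliography}{99}

\bibitem{abk} L.-P. Arguin, A. Bovier and N. Kistler. Genealogy of extremal particles of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 64 (2011), 1647--1676.

\bibitem{bg} J. B\'erard and J.-B. Gou\'er\'e. Survival probability of the branching random walk killed below a linear boundary. \emph{Electron. J. Probab.} 16 (2011), 396--418.

\bibitem{bbs11} J. Berestycki, N. Berestycki and J. Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011), 833--854.

\bibitem{bbs14} J. Berestycki, N. Berestycki and J. Schweinsberg. Critical branching Brownian motion with absorption: survival probability. \emph{Probab. Theory Related Fields} 160 (2014), 489--520.

\bibitem{blms} J. Berestycki, J. Liu, B. Mallein and J. Schweinsberg. Phase transition of the consistent maximal displacement of branching Brownian motion. arXiv:2406.04526 (2024).

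\bibitem{yaglom} J. Berestycki, J. Liu, B. Mallein and J. Schweinsberg. The Yaglom limit for branching Brownian motion with absorption and slightly subcritical drift. arXiv:2409.08789 (2024).

\bibitem{Bramson78} M. Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.

\bibitem{Bramson83} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.

\bibitem{ds} B. Derrida and D. Simon. The survival probability of a branching random walk in presence of an absorbing wall. \emph{Europhys. Lett.} 78 (2007), 60006.

\bibitem{FZ} M. Fang and O. Zeitouni. Consistent minimal displacement of branching random walks. \emph{Electron. Commun. Probab.} 15 (2010), 106--118.

\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012), 621--660.

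\bibitem{fm} P. C. Fife and J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{hnrr} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{hh} J. W. Harris and S. C. Harris. Survival probabilities for branching Brownian motion with absorption. \emph{Electron. Commun. Probab.} 12 (2007), 81--92.

\bibitem{kesten} H. Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{liu} J. Liu. A Yaglom type asymptotic result for subcritical branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 141 (2021), 245--273.

\bibitem{ms} P. Maillard and J. Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022), 921--985.

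\bibitem{mckean} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{nrr} J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Convergence to a single wave in the Fisher-KPP equation. \emph{Chin. Ann. Math. Ser. B} 38 (2017), 629--646.

\bibitem{nov} A. A. Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary. \emph{Math. USSR Sb.} 38 (1981), 495--505.

\bibitem{Roberts} M. I. Roberts. Fine asymptotics for the consistent maximal displacement of branching Brownian motion. \emph{Electron. J. Probab.} 20 (2015), no. 28, 1--26.

\end{thebibliography}

\end{document}
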